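\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\usepackage{amsmath,amsthm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\nolinenumbers
\hideLIPIcs

\title{A Simple Analysis of a Deterministic Algorithm for the Online Min-Sum Set Cover Problem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Analysis for Online Min-Sum Set Cover}
\authorrunning{Claude}

\newcommand{\MSSC}{\textnormal{\textsc{Mssc}}\xspace}
\newcommand{\OFF}{\textnormal{\textsc{Off}}\xspace}
\newcommand{\ALG}{\textnormal{\textsc{Alg}}\xspace}
\newcommand{\DLM}{\textnormal{\textsc{Dlm}}\xspace}
\newcommand{\fetch}{\textnormal{\textsc{fetch}}}
\newcommand{\I}{\ensuremath{\mathcal{I}}}
\newcommand{\U}{\ensuremath{\mathcal{U}}}

\begin{document}

\maketitle

\begin{abstract}
In the online Min-Sum Set Cover (\MSSC) problem, requests are sets of at most
$r$ elements of a list. An algorithm pays for the position of the earliest
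requested element, and it may rearrange the list at unit cost per adjacent swap.
Basiak, Bienkowski and Tatarczuk [WAOA '23] proved that their deterministic
algorithm \DLM is strictly $O(r^2)$-competitive, and that it is
$O(r)$-competitive against the best fixed list.

We give a short proof of both results for the same algorithm. The earlier
analysis combines two discontinuous potential functions, rounds positions to
powers of two, and replaces the optimum by a move-to-front approximation. Ours
uses one piecewise-linear potential and applies directly to any offline
solution. It yields the ratios $96 r^2$ and $96 r$.
\end{abstract}

\section{Introduction}

The online Min-Sum Set Cover (\MSSC) problem~\cite{FoKKSV20} asks how to keep a
list in good order when each request can be satisfied by any one of several
elements. One may think of a ranked list of products, which every customer reads
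from the top until something suitable appears. If each request names a single
element, we obtain the list update problem~\cite{SleTar85}.

The best deterministic guarantees known to us are those of Basiak, Bienkowski
and Tatarczuk~\cite{BaBiTa23}. Their algorithm takes a few lines to state. We
show that its analysis can be nearly as short.

\subsection{Model and notation}

A list is a permutation $\pi \colon \U \to \{1, \dots, n\}$ of an $n$-element
universe $\U$, and we call $\pi(z)$ the position of $z$. An input $\I$ specifies
an initial list $\pi_0$ and nonempty requests $R_1, \dots, R_m \subseteq \U$,
each of size at most $r \leq n$. In step $t$, an algorithm pays the \emph{access
cost} $\min_{z \in R_t} \pi_{t-1}(z)$ and then selects its next list $\pi_t$. The
\emph{reordering cost} of this step is the least number of adjacent swaps that
turn $\pi_{t-1}$ into $\pi_t$. An online algorithm selects $\pi_t$ without seeing
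later requests.

\subsection{Benchmarks}

We write $\ALG(\I)$ for the total cost of \ALG on $\I$. An online algorithm \ALG
is \emph{$c$-competitive} if $\ALG(\I) \leq c \cdot \OFF(\I) + \xi$ for all inputs
$\I$ and all admissible offline solutions \OFF, where $\xi$ does not depend on
the requests. It is \emph{strictly} $c$-competitive if we can take $\xi = 0$. The
scenario determines which solutions are admissible.

\subparagraph{Dynamic scenario.}
\OFF starts from $\pi_0$, may reorder its list in every step, and is charged in
the same way as \ALG.

\subparagraph{Static scenario.}
\OFF starts from a list of its own choice and keeps it forever. Upper bounds for
this scenario carry over to the \emph{learning scenario}, where in addition \ALG
reorders for free.

\subsection{Previous results}

\subparagraph{Lower bounds.}
Fotakis et al.~\cite{FoKKSV20} proved that deterministic algorithms have ratio
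$\Omega(r)$ already in the static scenario.

\subparagraph{Asymptotically tight upper bounds.}
The same paper matches this bound in the static scenario by an exponential-time
algorithm. In polynomial time, the ratio $O(r)$ was reached first for the
learning scenario~\cite{FoLiPS20}, and then for the static one by the algorithm
\DLM of Basiak et al.~\cite{BaBiTa23}.

\subparagraph{Non-tight upper bounds.}
For the dynamic scenario, Fotakis et al.~\cite{FoKKSV20} obtained the ratio
$O(r^{3/2} \sqrt{n})$. Bienkowski and Mucha~\cite{BieMuc23} removed the
dependence on $n$ by letting elements save up budgets for a move to the front.
This gave a randomized $O(r^2)$-competitive algorithm and the existence of a
deterministic $O(r^4)$-competitive one. Building on their idea, Basiak et
al.~\cite{BaBiTa23} designed \DLM and proved their main theorem: \DLM is strictly
$O(r^2)$-competitive. We are not aware of any other proof of it.

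\subsection{Our contribution}

We reprove the static bound of~\cite{BaBiTa23} in \autoref{sec:static} and the
dynamic bound in \autoref{sec:dynamic}, using no external results. Our argument
differs from theirs in three ways.

\begin{itemize}
\item The potential of an element in~\cite{BaBiTa23} jumps when its rounded
online position exceeds its rounded offline position by a factor of $\Theta(r)$.
A second potential is needed to save up for these jumps. We \emph{subtract}
$\Theta(r)$ times the offline position and truncate at zero. This leaves no
jumps, so the second potential and the rounding both disappear.

\item A single offline swap changes our potential only a little. Hence we do not
need their reduction to offline solutions of move-to-front type, which rests on
the theorem of Sleator and Tarjan~\cite{SleTar85}.

\item We bound the reordering cost of \DLM by its access cost beforehand, and we
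let every move be paid from a budget. All requested elements can then be treated
alike.
\end{itemize}

Several ingredients come from earlier work. The potentials
of~\cite{BieMuc23,BaBiTa23} already contain a term of the form ``position minus
budget''. Both papers also use the fact that few elements can be near the front
of the offline list, as we do in \autoref{lem:fetch}. A truncated difference
between an online depth and a multiple of the offline depth is one of two
potentials used by Avin et al.~\cite{AvBSSS22} for self-adjusting trees. What we
add is that one function of this shape, with the budget placed inside the
truncation, suffices for the whole analysis of \DLM.

\section{The algorithm DLM}
\label{sec:algorithm}

Let $\pi$ denote the current list of \DLM. Every element $z$ has a \emph{budget}
$b(z) \geq 0$, initially zero. The operation $\fetch(z)$ brings $z$ to the front
by $\pi(z) - 1$ adjacent swaps and sets $b(z)$ to zero. Each element that was
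ahead of $z$ thus moves back by one position. \Cref{alg:dlm} describes one step.
The choice of $z$ in its final loop is arbitrary.

\begin{algorithm}[ht]
\caption{The response of \DLM~\cite{BaBiTa23} to a request $R$}
\label{alg:dlm}
let $x$ be the earliest element of $R$ in $\pi$, and let $\ell \gets \pi(x)$\;
$b(x) \gets b(x) + \ell$\;
\lForEach{$y \in R \setminus \{x\}$}{$b(y) \gets b(y) + \ell / |R|$}
$\fetch(x)$\;
\lWhile{\textnormal{some element $z$ has $b(z) \geq \pi(z)$}}{$\fetch(z)$}
\end{algorithm}

The pseudocode in~\cite{BaBiTa23} has no Line~2, and it executes Line~4 before
Line~3. The two versions are in the same state when the final loop starts,
because $\fetch(x)$ erases $b(x)$ and touches no other budget. They are therefore
the same algorithm. Our version has the advantage that $b(z) \geq \pi(z)$ holds
before \emph{every} call of $\fetch(z)$. We refer to Lines~2--3 as the
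\emph{deposit}.

\section{Basic properties and analysis framework}

\begin{observation}
\label{obs:invariant}
Every step of \DLM terminates, and at the start of every step, $b(z) < \pi(z)$
for all $z \in \U$.
\end{observation}

\begin{proof}
Each iteration of the final loop erases a positive budget and raises none, so
there are at most $n$ iterations. The inequality holds initially, and it is the
exit condition of the loop.
\end{proof}

Fix an input $\I$. Let $L$ be the total access cost of \DLM. Let $F$ be the sum,
over all fetches, of the position from which the element is fetched.

\begin{lemma}
\label{lem:budget}
It holds that $F \leq 2L$ and $\DLM(\I) \leq 3L$.
\end{lemma}

\begin{proof}
A step with access cost $\ell$ adds at most $2\ell$ to the sum of the budgets,
and a fetch from position $k$ removes at least $k$ from it. This sum starts at
zero and is never negative, so $F \leq 2L$. The reordering cost is at most $F$,
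so $\DLM(\I) \leq L + F \leq 3L$.
\end{proof}

\subsection{Amortized analysis}

Fix an offline solution \OFF, and let $\pi^*$ denote its current list. Let $L^*$
be its total access cost and $M^*$ its total reordering cost. As
in~\cite{BaBiTa23}, a step is divided into two stages. The \emph{first stage}
consists of both accesses, the deposit, and the fetches. The \emph{second stage}
consists of the swaps of \OFF; it is empty in the static scenario.

\subsection{Potential function}

We define $\Phi = \sum_{z \in \U} \Phi_z$, where
\[
    \Phi_z = \max \bigl\{ 0,\; 2\pi(z) - b(z) - 16 r \cdot \pi^*(z) \bigr\}.
\]
Clearly $\Phi \geq 0$ at all times. The factor $2$ ensures that the budget
cancels at most half of the first term at the start of a step. The factor $16r$
ensures that few elements near the front have positive potential. We write
$\Phi^0$ for the initial value of $\Phi$, and $\Delta\Phi$ for its change during
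the event under consideration.

\section{Analysis in the static scenario}
\label{sec:static}

The three lemmas of this section concern the first stage only, and they hold in
both scenarios. They show that deposits lower the potential when \DLM pays much
more than \OFF, and that fetches undo only a part of this decrease.

\begin{lemma}
\label{lem:deposit}
In a step where \DLM has access cost $\ell$ and \OFF has access cost $\ell^*$,
the deposit gives $\Delta\Phi \leq 16 \ell^* - \ell / r$.
\end{lemma}

\begin{proof}
Raising budgets does not increase any $\Phi_z$, so we may assume that
$\ell > 16 r \ell^*$. Let $u$ be the requested element with $\pi^*(u) = \ell^*$.
Before the deposit, $b(u) < \pi(u)$ by \autoref{obs:invariant}, and
$\pi(u) \geq \ell$ since $u$ is requested. Hence $\Phi_u \geq \ell - 16 r \ell^*$
at that time. The deposit raises $b(u)$ by at least $\ell / r$, so it lowers
$\Phi_u$ by at least
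\[
    \min \{ \ell / r,\; \ell - 16 r \ell^* \}
    \geq (\ell - 16 r \ell^*) / r
    = \ell / r - 16 \ell^*. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:fetch}
A fetch from position $k$ gives $\Delta\Phi \leq k / (4r)$.
\end{lemma}

\begin{proof}
The fetched element ends at position $1$, where its potential is zero. Any other
affected element $w$ keeps its budget and moves back by one, to a position not
exceeding $k$. Thus $\Phi_w$ grows by at most $2$. It can grow only if its new
value is positive, which requires $16 r \cdot \pi^*(w) < 2k$. As $\pi^*$ is a
permutation, at most $k / (8r)$ elements satisfy this condition.
\end{proof}

\begin{lemma}
\label{lem:first_stages}
The changes of $\Phi$ in the first stages of all steps add up to at most
$16 L^* - \DLM(\I) / (6r)$.
\end{lemma}

\begin{proof}
We sum \autoref{lem:deposit} over all steps and \autoref{lem:fetch} over all
fetches, and then apply both parts of \autoref{lem:budget}. The total change is
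at most
\[
    16 L^* - \frac{L}{r} + \frac{F}{4r}
    \leq 16 L^* - \frac{L}{2r}
    \leq 16 L^* - \frac{\DLM(\I)}{6r}. \qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:static}
In the static scenario, \DLM is $96r$-competitive.
\end{theorem}

\begin{proof}
Here $\OFF(\I) = L^*$, and $\Phi$ changes only in first stages. Its final value
is nonnegative, so \autoref{lem:first_stages} gives
$0 \leq \Phi^0 + 16 L^* - \DLM(\I) / (6r)$. Since
$\Phi^0 \leq \sum_{z} 2\pi_0(z) = n(n+1)$, we obtain
$\DLM(\I) \leq 96 r \cdot \OFF(\I) + 6 r n (n+1)$.
\end{proof}

\section{Analysis in the dynamic scenario}
\label{sec:dynamic}

It remains to account for the second stages, which we do one swap at a time.

\begin{lemma}
\label{lem:swap}
An adjacent swap made by \OFF gives $\Delta\Phi \leq 16 r$.
\end{lemma}

\begin{proof}
The value of $\pi^*$ drops by one for one element, whose potential grows by at
most $16r$. It rises by one for another element, whose potential does not grow.
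\end{proof}

\begin{theorem}
\label{thm:dynamic}
In the dynamic scenario, \DLM is strictly $96 r^2$-competitive. More precisely,
every offline solution satisfies
$\DLM(\I) \leq 96 r \cdot L^* + 96 r^2 \cdot M^*$.
\end{theorem}

\begin{proof}
Initially $\pi = \pi^*$, and so $\Phi^0 = 0$. The final value of $\Phi$ is
nonnegative, so \autoref{lem:first_stages} and \autoref{lem:swap} give
\[
    0 \leq 16 L^* - \frac{\DLM(\I)}{6r} + 16 r \cdot M^*.
\]
Multiplying by $6r$ yields the stated inequality. Its right-hand side is at most
$96 r^2 \cdot (L^* + M^*) = 96 r^2 \cdot \OFF(\I)$.
\end{proof}

\section{Final remarks}

Our proof uses little about \DLM. In a step with access cost $\ell$, each
requested element has to receive at least $\ell / r$, and the whole deposit may
not exceed $2\ell$. An element may be fetched only if its budget covers its
position, and no such element may remain when the step ends. In particular, both
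theorems also hold for the variant that gives $\ell / |R|$ to every requested
element, including $x$, and omits Line~4.

The gap between $\Omega(r)$ and $O(r^2)$ in the dynamic scenario remains. By
\autoref{thm:dynamic}, the quadratic factor is needed only for the reordering
cost of \OFF. Basiak et al.~\cite{BaBiTa23} give inputs on which \DLM, with a
natural order of fetches, has ratio $\Omega(r^2)$. A better upper bound would
therefore call for a change in the algorithm.

\begin{thebibliography}{9}

\bibitem{AvBSSS22}
C.~Avin, M.~Bienkowski, I.~Salem, R.~Sama, S.~Schmid, and P.~Schmidt.
Deterministic self-adjusting tree networks using rotor walks.
In \emph{Proc.\ ICDCS}, 2022. arXiv:2204.10754.

\bibitem{BaBiTa23}
M.~Basiak, M.~Bienkowski, and A.~Tatarczuk.
An improved deterministic algorithm for the online min-sum set cover problem.
In \emph{Proc.\ WAOA}, 2023. arXiv:2306.17755.

\bibitem{BieMuc23}
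M.~Bienkowski and M.~Mucha.
An improved algorithm for online min-sum set cover.
In \emph{Proc.\ AAAI}, 2023. arXiv:2209.04870.

\bibitem{FoKKSV20}
D.~Fotakis, L.~Kavouras, G.~Koumoutsos, S.~Skoulakis, and M.~Vardas.
The online min-sum set cover problem.
In \emph{Proc.\ ICALP}, 2020. arXiv:2003.02161.

\bibitem{FoLiPS20}
D.~Fotakis, T.~Lianeas, G.~Piliouras, and S.~Skoulakis.
Efficient online learning of optimal rankings: Dimensionality reduction via
gradient descent.
In \emph{Proc.\ NeurIPS}, 2020.

\bibitem{SleTar85}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Communications of the ACM}, 28(2):202--208, 1985.

\end{thebibliography}

\end{document}
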